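\documentclass[leqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\Aff}{{\mathbb{A}}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\hh}{{\widehat{h}}}

\begin{document}

\title[Canonical heights without normal forms]
{Canonical height functions for plane polynomial automorphisms
without normal forms or blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawaguchi proved that every polynomial automorphism $f$ of the affine plane
over a number field, of dynamical degree $\delta \geq 2$, has a canonical
height function. We give a short elementary proof of this theorem. It uses
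neither the classification of plane automorphisms nor the geometry of
surfaces. The key is an inequality among the sizes of three consecutive
points of an orbit, which we obtain by factoring polynomials in one variable.
We also recover the characterization of periodic points and the count of
points of bounded height in an orbit.
\end{abstract}

\maketitle

\section*{Introduction and the main results}
\renewcommand{\theTheorem}{\Alph{Theorem}}

A canonical height is a function that is comparable to the naive height and
transforms by an exact rule under a given map. The classical examples are the
N\'eron--Tate height on an Abelian variety and Silverman's height on certain
K3 surfaces \cite{SiK3}. In both cases the map is a morphism of a projective
variety. A nonlinear polynomial automorphism of the plane has a point of
indeterminacy at infinity, and the difficulty is to bound the heights of its
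iterates from below.

Let $f: \Aff^2 \to \Aff^2$ be a polynomial automorphism. We write
$d = \deg f$ for the larger of the degrees of its two components, and
\[
\delta = \lim_{n \to +\infty} (\deg f^n)^{1/n}
\]
for its dynamical degree. By the work of Friedland and Milnor \cite{FM}, the
condition $\delta \geq 2$ excludes exactly the triangularizable automorphisms.
This fact explains the hypothesis below, but we will not use it.

Following work of Silverman \cite{SiHenon}, Denis \cite{De} and Marcello
\cite{Ma} on heights along orbits, Kawaguchi proved the next theorem, in
which $h_{nv}$ is the logarithmic naive height. The purpose of this paper is
to give a simpler proof of it.

\begin{Theorem}[\cite{Ka1}, Theorem~A]
\label{thm:main}
Let $K$ be a number field, and let $f$ be a polynomial automorphism of
$\Aff^2$ over $K$ with $\delta \geq 2$. There is a function
$\hh: \Aff^2(\Kbar) \to \RR$ such that
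\begin{enumerate}
\item[(i)]
$a_1 h_{nv} + b_1 \leq \hh \leq a_2 h_{nv} + b_2$ for some $a_1, a_2 > 0$
and $b_1, b_2 \in \RR$\textup{;}
\item[(ii)]
$\hh \circ f + \hh \circ f^{-1} = \left(\delta + \frac{1}{\delta}\right) \hh$.
\end{enumerate}
Two such functions whose difference is bounded are equal.
\end{Theorem}

Any function with the properties (i) and (ii) is called a {\em canonical
height function} for $f$. For completeness we also prove the two consequences
drawn in \cite{Ka1}.

\begin{Corollary}[\cite{Ka1}, Corollary~B]
\label{cor:main}
Every canonical height function for $f$ is non-negative, and its zeros are
precisely the $f$-periodic points.
\end{Corollary}

\begin{Theorem}[\cite{Ka1}, Theorem~C]
\label{thm:count}
Let $\hh$ be a canonical height function for $f$, and let
$P \in \Aff^2(\Kbar)$ have infinite orbit
$O_f(P) = \{f^n(P) \mid n \in \ZZ\}$. For all sufficiently large $T$,
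\[
\#\{Q \in O_f(P) \mid h_{nv}(Q) \leq T\}
= \frac{2 \log T}{\log \delta} - \hh(O_f(P)) + O(1).
\]
Here $\hh(O_f(P))$ is the height of the orbit, defined in
\textup{\S\ref{sec:count}}, and the error is bounded in terms of $f$ and
$\hh$ alone.
\end{Theorem}

The proof of Theorem~\ref{thm:main} in \cite{Ka1} has two parts. First $f$ is
conjugated to a composite of H\'enon maps by the Friedland--Milnor theorem,
which rests on Jung's theorem \cite{Ju}. The new map is regular, that is, it
has no point of indeterminacy in common with its inverse. Then a height
inequality for regular maps is derived from the effectivity of a divisor on a
blow-up of the projective plane. Lee \cite{Le} extended the second part to all
dimensions. Kawaguchi \cite{Ka2} replaced it by a construction of $v$-adic
Green functions, using the Nullstellensatz and invariant regions, and Ingram
\cite[\S2]{In} gave a short explicit version of this for a single H\'enon map.
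These arguments concern regular maps, so they still need the first part to
reach Theorem~\ref{thm:main}. Jonsson and Wulcan \cite{JW} and Abboud
\cite{Ab} treat wider classes of maps through the theory of valuations at
infinity.

We replace both parts by one inequality. For a given absolute value, put
$\lambda(x,y) = \log\max\{1, |x|, |y|\}$. We show that none of the three
numbers
\begin{equation}
\label{eqn:three}
\lambda(f^{-1}(P)), \qquad
\frac{\deg f^2}{\deg f}\, \lambda(P), \qquad
\lambda(f(P))
\end{equation}
exceeds the maximum of the other two by more than a constant. The model is
the H\'enon recurrence $x_{n-1} + x_{n+1} = x_n^d$, where the corresponding
statement for $\log|x_{n-1}|$, $d \log|x_n|$, $\log|x_{n+1}|$ is the triangle
inequality. For an arbitrary $f$ in general linear coordinates, the statement
is a count of degrees when one of the three points lies on a coordinate axis.
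Every other point is reduced to this case by moving one variable to the
nearest root of a polynomial. Theorem~\ref{thm:main} then follows by induction
along the orbit and summation over the places of $K$. Of height theory, its
proof needs only the definition of $h_{nv}$.

Several ingredients are borrowed. The device of fixing the largest coordinate
and moving another to the nearest root is taken from Ch\k{a}dzy\'nski and
Krasi\'nski \cite[\S4]{CK}, who use it for \L ojasiewicz exponents and credit
the idea to P\l oski. The form of our inequality was suggested by the tree
structure of the valuations at infinity, due to Favre and Jonsson \cite{FJ}.
The induction for the lower bound in \S\ref{sec:growth} is a numerical form of
the usual escape argument for H\'enon maps (cf.\ \cite{BS}, \cite{Ka2}). The
definition of $\hh$ by upper limits comes from \cite{Ka1}, and working place
by place comes from \cite{Ka2}. What appears to be new is the inequality for
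\eqref{eqn:three} for an arbitrary automorphism, and its use in place of the
normal form. The method is two-dimensional, and we do not reprove the results
on $\Aff^n$ in \cite{Ka1}, \cite{Ka2} and \cite{Le}.

In \S\ref{sec:review} we fix notation for heights. In \S\ref{sec:three} we
prove the inequality for \eqref{eqn:three}, and in \S\ref{sec:growth} we
iterate it. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in
\S\ref{sec:canonical}, where we also extend the height inequality of
\cite{Ka1} to non-regular maps. Theorem~\ref{thm:count} is proved in
\S\ref{sec:count}.

\renewcommand{\theTheorem}{\arabic{section}.\arabic{Theorem}}

\section{Brief review of heights}
\label{sec:review}

Let $\Omega$ be a field with an absolute value $|\cdot|$. For
$P = (x_1, \ldots, x_m) \in \Omega^m$ we set
\[
\lambda(P) = \log\max\{1, |x_1|, \ldots, |x_m|\} \geq 0.
\]

Let $K$ be a number field. For each place $v$ of $K$, fix an absolute value
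$|\cdot|_v$ on $\Kbar$ that lies over $v$ and restricts to the usual or a
$p$-adic absolute value on $\QQ$. Let $\lambda_v$ be the corresponding function
$\lambda$, and put $n_v = [K_v : \QQ_v]/[K : \QQ]$. If $P$ has coordinates in a
finite extension $L$ of $K$, its naive height is
\begin{equation}
\label{eqn:height}
h_{nv}(P) = \frac{1}{[L:K]} \sum_{\sigma} \sum_v n_v \lambda_v(P^\sigma),
\end{equation}
where $\sigma$ runs over the $K$-embeddings of $L$ into $\Kbar$. Northcott's
theorem states that $\Aff^m(L)$ contains only finitely many points with height
below a given bound (see \cite[Chap.~3]{La}). We need it only for
Corollary~\ref{cor:main} and Theorem~\ref{thm:count}.

\begin{Lemma}
\label{lem:poly}
Let $\phi: \Aff^m \to \Aff^2$ be a polynomial map of degree $e \geq 1$ over
$\Omega$. There is a constant $c \geq 0$ such that
\begin{enumerate}
\item[(1)] $\lambda(\phi(P)) \leq e \lambda(P) + c$ for all
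$P \in \Omega^m$\textup{;}
\item[(2)] if $m = 1$, then also $\lambda(\phi(t)) \geq e \lambda(t) - c$ for
all $t \in \Omega$.
\end{enumerate}
If $|\cdot|$ is non-archimedean and every nonzero coefficient of $\phi$ has
absolute value $1$, we can take $c = 0$.
\end{Lemma}

\begin{proof}
Part (1) is the triangle inequality, or the ultrametric inequality in the last
case. For (2), take a component $p(t) = \alpha t^e + \cdots$ of $\phi$ with
$\alpha \neq 0$. There is an $R \geq 1$ such that
$|p(t)| \geq \frac{1}{2}|\alpha| |t|^e$ for $|t| > R$. For $|t| \leq R$ we have
$\lambda(\phi(t)) \geq 0 \geq e\lambda(t) - e \log R$. In the last case,
$|p(t)| = |t|^e$ whenever $|t| > 1$.
\end{proof}

By (1) and \eqref{eqn:height}, a linear change of coordinates over $K$ changes
$h_{nv}$ by a bounded function.

\section{Three consecutive points of an orbit}
\label{sec:three}

Let $f$ be any polynomial automorphism of $\Aff^2$ over $K$, and put
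\[
d = \deg f, \qquad \tau = \frac{\deg f^2}{\deg f}.
\]
Since $1 \leq \deg f^2 \leq d^2$, we have $1 \leq \tau d$ and $\tau \leq d$.

We first choose the axes. A polynomial map keeps its degree on each line
through the origin on which its top homogeneous part does not vanish
identically, hence on all but finitely many such lines. Moreover
$\deg f^{-n} = \deg f^n$, by Lemma~\ref{lem:inverse} below. So, after
conjugating $f$ by an element of $\operatorname{GL}_2(K)$, we may assume in
this section and the next that
\begin{equation}
\label{eqn:axes}
\text{on each coordinate axis, $f^{\pm 1}$ has degree $d$ and
$f^{\pm 2}$ has degree $\tau d$.}
\end{equation}

Let $\Omega \supseteq K$ be an algebraically closed field with an absolute
value. Call the absolute value {\em good} if it is non-archimedean and equals
$1$ on every nonzero coefficient of $f^{\pm 1}$ and $f^{\pm 2}$. An
{\em admissible constant} is a non-negative number that depends only on $f$ and
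$(\Omega, |\cdot|)$, and is zero when the absolute value is good. For
$P \in \Omega^2$ we set
\[
\mu_{-1}(P) = \lambda(f^{-1}(P)), \qquad
\mu_0(P) = \tau \lambda(P), \qquad
\mu_1(P) = \lambda(f(P)).
\]

\begin{Theorem}
\label{thm:three}
There is an admissible constant $c$ such that
\[
\mu_i(P) \leq \max_{j \neq i} \mu_j(P) + c
\]
for all $P \in \Omega^2$ and all $i \in \{-1, 0, 1\}$.
\end{Theorem}

\begin{proof}
{\bf Step 1.}\quad
Suppose that one of $f^{-1}(P)$, $P$, $f(P)$ has the form $(t, 0)$ or $(0, t)$.
By \eqref{eqn:axes} and Lemma~\ref{lem:poly}, the triple
$(\mu_{-1}(P), \mu_0(P), \mu_1(P))$ equals, respectively,
\[
(1, \tau d, \tau d)\, \lambda(t), \qquad
(d, \tau, d)\, \lambda(t), \qquad
(\tau d, \tau d, 1)\, \lambda(t),
\]
up to errors bounded by an admissible constant. In each case the largest entry
occurs at least twice. So the assertion holds for these points, with an
admissible constant $c_1$.

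\smallskip
{\bf Step 2.}\quad
Let $P$ and $i$ be arbitrary, and write $f^i(P) = (a, b)$. As the two
coordinates play the same role, we may assume $|a| \geq |b|$. Put
$P_s = f^{-i}(a, s)$, so that $P_b = P$. Since
$\lambda(a, b) = \lambda(a) \leq \lambda(a, s)$, we have
\begin{equation}
\label{eqn:up}
\mu_i(P) \leq \mu_i(P_s) \qquad \text{for all $s \in \Omega$.}
\end{equation}

The six coordinates of $f^{-1}(P_s)$, $P_s$, $f(P_s)$ are polynomials in $s$ of
degree at most $d^2$, and one of them is $s$ itself. Among all the roots of the
non-constant ones, let $r$ be one nearest to $b$. Every such root $\rho$
satisfies
\[
|r - \rho| \leq |r - b| + |b - \rho| \leq 2\, |b - \rho|.
\]
Splitting into linear factors, we get $|p(r)| \leq 2^{d^2} |p(b)|$ for each of
the six polynomials $p$; for the constant ones this is trivial. In the
non-archimedean case, $2$ can be replaced by $1$. Hence there is an admissible
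constant $c_2$ with
\begin{equation}
\label{eqn:down}
\mu_j(P_r) \leq \mu_j(P) + c_2 \qquad \text{for $j = -1, 0, 1$.}
\end{equation}
One of the six coordinates vanishes at $s = r$, so Step~1 applies to $P_r$.
With \eqref{eqn:up} and \eqref{eqn:down}, it gives
\[
\mu_i(P) \leq \mu_i(P_r)
\leq \max_{j \neq i} \mu_j(P_r) + c_1
\leq \max_{j \neq i} \mu_j(P) + c_1 + c_2. \qedhere
\]
\end{proof}

The following fact, used for \eqref{eqn:axes}, is classical.

\begin{Lemma}
\label{lem:inverse}
Every polynomial automorphism $g$ of $\Aff^2$ over $K$ satisfies
$\deg g = \deg g^{-1}$.
\end{Lemma}

\begin{proof}
For general linear forms $\ell$ and $m$, the polynomial $\ell \circ g$ has
degree $\deg g$ on the line $m = 0$, and $m \circ g^{-1}$ has degree
$\deg g^{-1}$ on the line $\ell = 0$. Composition with $g^{-1}$ is an
automorphism of the $K$-algebra $K[x,y]$, so
\[
\deg g = \dim_K \frac{K[x,y]}{(m,\ \ell \circ g)}
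= \dim_K \frac{K[x,y]}{(m \circ g^{-1},\ \ell)} = \deg g^{-1}. \qedhere
\]
\end{proof}

\section{Growth along orbits and the dynamical degree}
\label{sec:growth}

We now iterate Theorem~\ref{thm:three}. The degree of a polynomial is itself
the logarithm of an absolute value, so the same computation also determines
$\delta$. The resulting formula $\delta = \tau$ is due to Furter \cite{Fu}.

\begin{Proposition}
\label{prop:growth}
Suppose $\delta > 1$. Then $\delta = \tau$, and there is an admissible constant
$C$ such that, for all $P \in \Omega^2$ and $n \geq 1$,
\begin{equation}
\label{eqn:growth}
\lambda(P) - C
\leq \frac{\max\{\lambda(f^n(P)),\ \lambda(f^{-n}(P))\}}{\tau^n}
\leq \frac{d}{\tau}\, \lambda(P) + C.
\end{equation}
\end{Proposition}

\begin{proof}
Put $u_n = \lambda(f^n(P)) \geq 0$ for $n \in \ZZ$. By Theorem~\ref{thm:three}
and Lemma~\ref{lem:poly}(1), there is an admissible constant $c$ such that
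$u_{\pm 1} \leq d u_0 + c$ and
\begin{align}
\label{eqn:rec:upper}
u_{n \pm 1} &\leq \max\{\tau u_n,\ u_{n \mp 1}\} + c, \\
\label{eqn:rec:lower}
\tau u_n &\leq \max\{u_{n-1},\ u_{n+1}\} + c.
\end{align}
These conditions are unchanged when $(u_n)$ is replaced by $(u_{-n})$.

\smallskip
{\bf Step 1.}\quad
We show that $\tau > 1$. For this, take $\Omega$ to be an algebraic closure of
$K(x,y)$, with an extension of the absolute value
$|p/q| = \exp(\deg p - \deg q)$, and take $P = (x, y)$. This absolute value is
good, so $c = 0$, and $u_n = \deg f^n$. If $\tau \leq 1$, then
\eqref{eqn:rec:upper} gives $\deg f^n \leq d$ for all $n$, contrary to
$\delta > 1$.

\smallskip
{\bf Step 2.}\quad
We prove \eqref{eqn:growth} for arbitrary $\Omega$ and $P$, with
$C = c/(\tau - 1)$. Note that $c + C = \tau C$.

For the upper bound, put $m_n = \max\{u_{n-1}, u_n\} + C$. Then
$m_1 \leq d u_0 + \tau C$, and \eqref{eqn:rec:upper} gives
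$m_{n+1} \leq \tau m_n$. Thus $u_n \leq \tau^{n-1}(d u_0 + \tau C)$ for
$n \geq 1$. By symmetry, $u_{-n}$ has the same bound.

For the lower bound, put $w_n = u_n - C$. We may assume $w_0 > 0$, since
otherwise there is nothing to prove. Inequality \eqref{eqn:rec:lower} becomes
\[
\tau w_n \leq \max\{w_{n-1},\ w_{n+1}\}.
\]
By symmetry we may assume $w_1 \geq \tau w_0$. If $w_n \geq \tau w_{n-1} > 0$,
then $w_{n-1} < \tau w_n$, which forces $w_{n+1} \geq \tau w_n$. By induction,
$u_n \geq w_n \geq \tau^n w_0$ for all $n \geq 1$.

\smallskip
{\bf Step 3.}\quad
In the situation of Step~1, \eqref{eqn:growth} reads
$\tau^n \leq \deg f^n \leq d \tau^{n-1}$. Hence $\delta = \tau$.
\end{proof}

\section{Construction of canonical height functions}
\label{sec:canonical}

From now on we assume $\delta \geq 2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A linear change of coordinates preserves $\delta$ and changes $h_{nv}$ by a
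bounded function, so we may assume \eqref{eqn:axes}.

\smallskip
{\bf Step 1.}\quad
We prove existence. For $P \in \Aff^2(\Kbar)$, put
\[
H^{\pm}(P) = \limsup_{n \to +\infty} \frac{h_{nv}(f^{\pm n}(P))}{\delta^n},
\qquad \hh = H^+ + H^-.
\]
Let $C_v$ be the constant of Proposition~\ref{prop:growth} for
$(\Kbar, |\cdot|_v)$. All but finitely many of these absolute values are good,
so $C = \sum_v n_v C_v$ is finite. Apply \eqref{eqn:growth} to the conjugates
$P^\sigma$ and sum as in \eqref{eqn:height}. Since $f$ is defined over $K$, and
the maximum of two non-negative numbers is at most their sum, we obtain
\begin{gather*}
\frac{h_{nv}(f^{\pm n}(P))}{\delta^n} \leq \frac{d}{\delta}\, h_{nv}(P) + C, \\
\frac{h_{nv}(f^n(P))}{\delta^n} + \frac{h_{nv}(f^{-n}(P))}{\delta^n}
\geq h_{nv}(P) - C.
\end{gather*}
Thus $H^+$ and $H^-$ are finite, and
\[
h_{nv} - C \leq \hh \leq \frac{2d}{\delta}\, h_{nv} + 2C.
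\]
This is (i). Shifting $n$ by one gives
$H^{\pm} \circ f = \delta^{\pm 1} H^{\pm}$. So $H^+$ and $H^-$ both satisfy
(ii), and so does their sum.

\smallskip
{\bf Step 2.}\quad
We prove uniqueness. If a function $\varphi$ satisfies (ii), the sequence
$\varphi(f^n(P))$ satisfies a linear recurrence with characteristic roots
$\delta$ and $\delta^{-1}$. So there are unique real numbers
$\varphi^{\pm}(P)$ with
\begin{equation}
\label{eqn:split}
\varphi(f^n(P)) = \delta^n \varphi^+(P) + \delta^{-n} \varphi^-(P)
\qquad (n \in \ZZ).
\end{equation}
Such a sequence is bounded only if it is zero. Apply this to the difference of
the two functions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $\hh$ be any canonical height function, and consider \eqref{eqn:split} for
$\varphi = \hh$. By (i) this sequence is bounded below. Letting
$n \to \pm\infty$, we get $\hh^{\pm}(P) \geq 0$, and so
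$\hh(P) = \hh^+(P) + \hh^-(P) \geq 0$. If $P$ is periodic, the sequence is
bounded, and hence $\hh(P) = 0$.

Conversely, suppose that at least one of $\hh^{\pm}(P)$ vanishes, as is the
case when $\hh(P) = 0$. By (i), $h_{nv}$ is then bounded on the forward or the
backward orbit of $P$. This half-orbit lies in $\Aff^2(K(P))$, so it is finite
by Northcott's theorem. Since $f$ is bijective, $P$ is periodic.
\end{proof}

The blow-ups in \cite{Ka1} serve to prove the next inequality for regular
automorphisms, where $\delta = d$. We did not need it, but it follows at once
from Theorem~\ref{thm:three}, and without regularity.

\begin{Proposition}
\label{prop:sharp}
There is a constant $c'$ such that
\[
h_{nv}(f(P)) + h_{nv}(f^{-1}(P))
\geq \left(\delta + \frac{1}{d}\right) h_{nv}(P) - c'
\]
for all $P \in \Aff^2(\Kbar)$. The coefficient $\delta + \frac{1}{d}$ cannot be
increased.
\end{Proposition}

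\begin{proof}
We may assume \eqref{eqn:axes}. Up to admissible constants, the larger of
$\lambda_v(f(P))$ and $\lambda_v(f^{-1}(P))$ is at least $\delta \lambda_v(P)$
by Theorem~\ref{thm:three}, and the smaller is at least
$\frac{1}{d} \lambda_v(P)$ by Lemma~\ref{lem:poly}(1). Add the two bounds and
sum as in \eqref{eqn:height}.

For the last assertion, let $P = f(t, 0)$ with $t$ a large integer. By
Lemma~\ref{lem:poly}, the heights of $f^{-1}(P)$, $P$ and $f(P)$ are $\log t$,
$d \log t$ and $\delta d \log t$, up to bounded errors.
\end{proof}

\section{Counting points of bounded height in an orbit}
\label{sec:count}

The count follows the method of \cite[\S3]{SiK3} and \cite[\S5]{Ka1}. Let $\hh$
be a canonical height function, and let $P$ be a non-periodic point. The proof
of Corollary~\ref{cor:main} shows that $\hh^+(P)$ and $\hh^-(P)$ are positive.
By \eqref{eqn:split} we have $\hh^{\pm} \circ f = \delta^{\pm 1} \hh^{\pm}$, so
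\[
\hh(O_f(P)) = \frac{\log\bigl(\hh^+(P)\, \hh^-(P)\bigr)}{\log \delta}
\]
depends only on the orbit. This is the height of the orbit introduced in
\cite{Ka1}.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Write $\hh^{\pm}(P) = M \delta^{\mp \theta}$ with $M > 0$ and $\theta \in \RR$.
Then $\hh(O_f(P)) = 2 \log M / \log \delta$, and \eqref{eqn:split} gives
\[
M \delta^{|n - \theta|} \leq \hh(f^n(P)) \leq 2 M \delta^{|n - \theta|}.
\]
By (i), for $T$ large we have the implications
\[
M \delta^{|n - \theta|} \leq \tfrac{1}{4} a_1 T
\quad\Longrightarrow\quad
h_{nv}(f^n(P)) \leq T
\quad\Longrightarrow\quad
M \delta^{|n - \theta|} \leq 2 a_2 T.
\]
For $\kappa > 0$ and $\kappa T \geq M$, the number of integers $n$ with
$M \delta^{|n - \theta|} \leq \kappa T$ differs by at most $1$ from
\[
\frac{2 \log(\kappa T / M)}{\log \delta}
= \frac{2 \log T}{\log \delta} - \hh(O_f(P)) + \frac{2 \log \kappa}{\log \delta}.
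\]
The points $f^n(P)$ are distinct, so the theorem follows by taking
$\kappa = a_1/4$ and $\kappa = 2 a_2$.
\end{proof}

\end{document}
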